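\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}
\theoremstyle{plain}
\newtheorem*{theo}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\newcommand{\ML}{\mathcal{ML}}
\newcommand{\MZ}{\mathcal{ML}_{\mathbb Z}}
\newcommand{\MCG}{\mathcal M(S)}
\newcommand{\cF}{\mathcal F}
\newcommand{\cP}{\mathcal P}
\parskip=\medskipamount

\begin{document}

\title[Integral multi-curves and invariant measures]
{Integral multi-curves and invariant measures on measured lamination space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $S$ be an oriented hyperbolic surface of finite type. We give a short
proof of the classification, due to Hamenst\"adt and to Lindenstrauss and
Mirzakhani, of the mapping class group invariant Radon measures on the space
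of measured laminations on $S$. A count of integral multi-curves replaces
non-divergence of the horocycle flow, and neither mixing nor cocycle
reduction is needed.
\end{abstract}

\maketitle

\section{Introduction}

Let $S$ be a connected oriented surface with genus $g$ and $m$ punctures,
where $3g-3+m\geq 1$, and put $h=6g-6+2m$. We give $S$ a complete hyperbolic
metric of finite area. The nonzero compactly supported \emph{measured
geodesic laminations} on $S$ form a space $\ML$ homeomorphic to
$\mathbb R^h-\{0\}$. The \emph{mapping class group} $\MCG$ acts on it and
preserves Thurston's \emph{Lebesgue measure} $\nu$.

Further invariant measures come from subsurfaces. Let $S_1,\dots,S_n$ be
proper connected subsurfaces of $S$ with geodesic boundary and disjoint
interiors, none of them a pair of pants. Let $c$ be a weighted multi-curve,
possibly empty, which avoids their interiors. Viewed as a punctured surface,
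$S_j$ has a lamination space $\ML(S_j)\subset\ML$ with a Lebesgue measure
$\nu_j$. Push $\nu_1\times\dots\times\nu_n$ forward by the continuous
injection
\begin{equation}\label{sum}
(\lambda_1,\dots,\lambda_n)\mapsto c+\lambda_1+\dots+\lambda_n\in\ML
\end{equation}
and add up the distinct $\MCG$-translates of the result. For $n\geq1$ a
positive multiple of this sum is called a \emph{standard subsurface measure}.
For $n=0$ and $c\neq\emptyset$ the sum is the counting measure on the orbit
of $c$, and its positive multiples are called \emph{rational}. The
introduction of \cite{H09} describes only connected subsurfaces, but
$n\geq2$ has to be allowed, as it is in the final proof of \cite{H09} and in
\cite{LM08}.

An invariant measure is \emph{wandering} if, up to null sets, $\ML$ has a
countable Borel partition into at least two sets of positive measure which
are permuted by $\MCG$. We prove the following theorem of Hamenst\"adt
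\cite{H09} and of Lindenstrauss and Mirzakhani \cite{LM08}. For $h=2$ it goes
back to Dani \cite{D78}.

\begin{theo}
Let $\mu\neq0$ be an ergodic $\MCG$-invariant Radon measure on $\ML$.
\begin{enumerate}
\item If $\mu$ is non-wandering, it is a multiple of the Lebesgue measure.
\item If $\mu$ is wandering, it is a rational measure or a standard
subsurface measure.
\end{enumerate}
\end{theo}

The difficulty lies with measures on the filling laminations. Both original
proofs use the quantitative non-divergence of the horocycle flow, due to
Minsky and Weiss \cite{MW02}, to make typical Teichm\"uller rays return to a
compact part of moduli space. From there, \cite{LM08} uses mixing of the
Teichm\"uller flow, while \cite{H09} uses conformal densities, the curve
graph, splitting sequences of train tracks and Sarig's cocycle reduction
theorem \cite{S04}. Choi and Kim \cite{CK25} recently found a geometric
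argument for this second step which also works for subgroups. It concerns
measures already known to live on recurrent laminations, so it does not
replace the first step.

The proof below uses none of these tools. Its main point is that a nonzero
invariant measure on the filling laminations gives mass at least
${\rm const}\cdot r^h$ to the laminations of length at most $r$. To see this,
we cut a flat surface into boundedly many rectangles with integral widths and
heights $O(r)$, multiply the widths by $r$, and round them to integers. This
operation keeps the horizontal lamination and is $O(r^{-h})$-to-one. A
covering argument and an average over scalings then identify the measure.

Besides the foundations of measured laminations and quadratic differentials,
we quote one dynamical result, the classical theorem of Masur and Veech that
Lebesgue almost every lamination is uniquely ergodic. The finiteness of the
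Masur--Veech volume \cite{M82,V82} and the ergodicity of $\nu$ \cite{M85} are
not assumed; they come out of the argument. So does the criterion of
\cite{LM08} for a standard subsurface measure to be locally finite.

Section 2 lists the background. Section 3 contains the count, which to our
knowledge is new. In Section 4 we compare a measure with $\nu$, and in
Section 5 we deduce the theorem.

Several ideas are borrowed. The rectangles are a variant of Veech's zippered
rectangles \cite{V82}. Sums over integral multi-curves are used to compute
volumes in \cite{Mi08,AH20,DGZZ21}. Passing to $\mu\times\nu$ on pairs of
laminations is common to \cite{H09} and \cite{LM08}, and our reduction to
subsurfaces is theirs. The covering argument is in the spirit of Sullivan's
shadow lemma \cite{Su79}. An elementary treatment of orbit closures in $\ML$,
to which Lemma \ref{twist} is related, is given in \cite{EGPS23}.

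\section{Laminations and quadratic differentials}

In this section we fix notation and state the results which we quote.
Throughout, $\Gamma=\Gamma(S)$ is the finite index subgroup of $\MCG$ which
fixes each puncture. It contains all Dehn twists.

\subsection{Measured laminations}

For the following see \cite{FLP79,PH92}. The intersection form $i$ on $\ML$
is continuous and homogeneous in each variable. Convergence in $\ML$ means
convergence of the intersection numbers with all simple closed curves, and
weighted simple closed curves are dense. Fix finitely many simple closed
curves $\beta_j$ which together fill $S$ and put
\[
\ell(\lambda)=\sum_j i(\lambda,\beta_j),\qquad
B(r)=\{\lambda\in\ML\mid \ell(\lambda)\leq r\}.
\]
The function $\ell$ is positive, and $\{a\leq\ell\leq b\}$ is compact for
$0<a\leq b$.

Let $\MZ$ be the set of multi-curves with positive integral weights. It has
$O(L^h)$ elements in $B(L)$, and the Lebesgue measure is the vague limit
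\begin{equation}\label{thurston}
\nu=\lim_{L\to\infty}L^{-h}\sum_{\gamma\in\MZ}\delta_{\gamma/L}.
\end{equation}
It has full support, $\nu(rA)=r^h\nu(A)$, and $\nu(B(1))<\infty$.

A lamination \emph{fills} if it intersects every essential simple closed
curve. We write $\cF\subset\ML$ for the Borel set of filling laminations. We
call $\lambda\in\cF$ \emph{uniquely ergodic} if $i(\lambda,\xi)=0$ only for
the multiples $\xi$ of $\lambda$. The theorem of Masur \cite{M82} and Veech
\cite{V82} (see also \cite{R81,K85}) says that \emph{$\nu$-almost every
lamination fills and is uniquely ergodic}.

For $\gamma=\sum k_jc_j\in\MZ$ with components $c_j$, let
$T_\gamma=\prod T_{c_j}^{k_j}$ be the corresponding product of Dehn twists.
For every $\lambda\in\ML$ and every simple closed curve $\beta$,
\begin{equation}\label{dehn}
\Bigl|\,i(T_\gamma\lambda,\beta)-\sum_j k_j\,i(\lambda,c_j)\,i(c_j,\beta)\Bigr|
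\leq i(\lambda,\beta).
\end{equation}
This is \cite[Proposition 3.4]{FM12}, extended from curves by continuity.

\begin{lemma}\label{twist}
If $V\subset\ML$ is open and non-empty then $B(t)\subset\Gamma V$ for some
$t>0$.
\end{lemma}

\begin{proof}
Otherwise there are $t_j\to0$ and $\xi_j\to\xi$ with $\ell(\xi_j)=1$ and
$t_j\xi_j\notin\Gamma V$. The set $V$ contains a uniquely ergodic lamination
which is not a multiple of $\xi$. Hence it contains a weighted simple closed
curve $a\alpha$ with $i(\xi,\alpha)>0$. Choose positive integers $n_j$ with
$n_jt_j\,i(\xi,\alpha)\to a$. By (\ref{dehn}),
$T_\alpha^{n_j}(t_j\xi_j)\to a\alpha\in V$, a contradiction.
\end{proof}

\subsection{Quadratic differentials}

Let $\cP\subset\ML\times\ML$ be the open set of pairs $(\lambda,\eta)$ with
$i(\lambda,\xi)+i(\eta,\xi)>0$ for all $\xi\in\ML$. It contains
$\cF\times\MZ$. We identify measured laminations with measured foliations
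\cite{L83}. Each $(\lambda,\eta)\in\cP$ is the pair of horizontal and vertical
foliations of a unique marked quadratic differential $q(\lambda,\eta)$ with at
most simple poles at the punctures, and this correspondence is an equivariant
homeomorphism \cite{HM79,GM91}. In particular $\Gamma$ acts properly
discontinuously on $\cP$, because it does so on Teichm\"uller space.

We regard $q(\lambda,\eta)$ as a closed flat surface of area
$i(\lambda,\eta)$. Its \emph{singular points} are the zeros and all the
punctures. A \emph{separatrix} is a leaf issuing from a singular point. There
is at least one singular point, and the number of horizontal and vertical
separatrices is bounded in terms of $S$. For $\lambda\in\cF$ and
$\gamma=\sum k_jc_j\in\MZ$, the leaves of $q(\lambda,\gamma)$ behave as
follows \cite{St84}.
\begin{itemize}
\item Each horizontal half-leaf ends at a singular point or is dense.
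\item The vertical separatrices cut the surface into cylinders with core
curves $c_j$, widths $k_j$ and circumferences $i(\lambda,c_j)$.
\end{itemize}

\subsection{Quotient measures}

Let $\Gamma$ act on a Borel space $Z$ preserving a $\sigma$-finite measure
$\sigma$. A \emph{cutoff} is a Borel function $w\geq0$ with
$\sum_{\varphi\in\Gamma}w\circ\varphi=1$. A change of variables shows that for
every Borel function $f\geq0$,
\begin{equation}\label{unfold}
\int f\,d\sigma=\int w\cdot\sum_{\varphi\in\Gamma}f\circ\varphi\,d\sigma .
\end{equation}
Consequently $\sigma(Z/\Gamma)=\int w\,d\sigma\in[0,\infty]$ does not depend
on the cutoff. It is positive if $\sigma\neq0$, and it is at most $\sigma(A)$
if the Borel set $A$ meets every orbit. Since the action on $\cP$ is proper, a
partition of unity provides a continuous cutoff on $\cP$.

\section{Rectangles and integral multi-curves}

In this section $\mu$ is a $\Gamma$-invariant Radon measure on $\ML$ which
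gives full mass to $\cF$. We bound $\mu(B(r))$ from below by way of
\[
Z(r)=\{(\lambda,\gamma)\in\cF\times\MZ\mid i(\lambda,\gamma)\leq r\},\qquad
\Phi_\mu(r)=(\mu\times\#)(Z(r)/\Gamma),
\]
where $\#$ is the counting measure. Infinite values are allowed. The letter
$C$ stands for positive constants which depend only on $S$ and $\ell$, and
$|\cdot|$ is the maximum norm.

Let $(\lambda,\gamma)\in\cF\times\MZ$ and $r>0$. On $q(\lambda,\gamma)$ draw
the initial segment of length $r$ of each vertical separatrix, or the whole
separatrix if it is shorter. From both endpoints of each of these segments
draw all horizontal rays, and stop each ray when it first returns to one of
the vertical segments. The rays do stop because $\lambda$ fills. We obtain a
graph $G_r(\lambda,\gamma)$ whose vertices are the endpoints of the segments
drawn. Its construction involves no choices.

\begin{lemma}\label{rectangles}
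The graph $G=G_r(\lambda,\gamma)$ has at most $C$ edges and cuts the surface
into euclidean rectangles. Its vertical edges have length at most $r$, and
its horizontal edges have integral length.
\end{lemma}

\begin{proof}
Boundedly many segments were drawn, and the vertical ones have length at most
$r$. A horizontal edge has both ends on vertical separatrices, so its length
is a sum of widths of cylinders.

The completion of a complementary component is a flat surface without
interior singular points. Its boundary angles are $\pi/2$ or $\pi$, and they
are $\pi/2$ at singular points. By the Gauss--Bonnet formula it is a
rectangle, or an annulus without corners. A boundary circle of such an annulus
would be a nonsingular closed leaf contained in $G$. But no horizontal leaf is
closed, and the vertical edges lie on separatrices.
\end{proof}

Let $H_G$ be the vector space of real functions $x$ on the horizontal edges
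of $G$ which have equal sums along the two horizontal sides of each rectangle.
Call $x\in H_G$ \emph{admissible} if its values are positive integers. The
actual edge lengths are admissible. Given any admissible $x$, build a new
marked flat surface from rectangles in the pattern $G$, with horizontal edge
lengths $x$ and with the old vertical edge lengths.

\begin{lemma}\label{reglue}
The new surface is $q(\lambda,\gamma(x))$ for some $\gamma(x)\in\MZ$, and its
graph $G_r(\lambda,\gamma(x))$ is $G$. Moreover $\dim H_G\leq h$, and
\begin{equation}\label{length}
\ell(\lambda)\leq C_G\,r,\qquad \ell(\gamma(x))\leq C_G|x|,
\end{equation}
where $C_G$ depends only on the isotopy class of $G$.
\end{lemma}

\begin{proof}
Map each old edge affinely to the new one, and extend to the rectangles
preserving the height coordinate. This homeomorphism preserves the horizontal
measured foliation and the cone angles, and it is an isometry on vertical
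edges. So the new horizontal lamination is $\lambda$, and the construction of
the graph on the new surface returns $G$. The new rectangles split into
vertical strips of width one, which close up to cylinders because $x$ is
integral. Hence the new vertical lamination is an integral multi-curve.

For (\ref{length}), homotope each $\beta_j$ to an edge path in $G$, with
arbitrarily small detours around the punctures, and add up the lengths of its
vertical edges or of its horizontal edges.

The multi-curve $\gamma(x)$ determines $q(\lambda,\gamma(x))$ and its graph,
and hence $x$ up to a permutation of the edges. So $x\mapsto\gamma(x)$ is at
most $C$-to-one, and by (\ref{length}) there are $O(L^h)$ admissible $x$ with
$|x|\leq L$. The admissible vectors are the integral points of a non-empty
open cone in the rational subspace $H_G$. Therefore $\dim H_G\leq h$.
\end{proof}

The next lemma is the substitute for non-divergence.

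\begin{lemma}\label{round}
For $s>0$ and $0<r\leq1$ we have
$\Phi_\mu(s)\leq Cr^{-h}\,\Phi_\mu((s+C)r)$.
\end{lemma}

\begin{proof}
Up to numbering the edges, only finitely many rational subspaces occur as
$H_G$, and each contains an admissible vector. Hence there is a constant $C_0$
such that each nonnegative $u\in H_G$ is within distance $C_0$ of an
admissible vector: take a nearest integral point of $H_G$ and add a fixed
large admissible vector.

Let $(\lambda,\gamma)\in Z(s)$ and let $x$ be the vector of horizontal edge
lengths of $G=G_r(\lambda,\gamma)$. Call $\gamma'$ a \emph{rounding} of
$(\lambda,\gamma)$ if $\gamma'=\gamma(x')$ for an admissible $x'$ with
\[
|x'-rx|\leq C_0 .
\]
Roundings exist. The rectangles have heights at most $Cr$, so the area is a
linear function of the horizontal edge lengths with coefficients at most $Cr$.
Thus
\[
i(\lambda,\gamma')\leq r\,i(\lambda,\gamma)+Cr\leq (s+C)r.
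\]

Now fix $\lambda$ and $\gamma'$. By Lemma \ref{reglue}, if $\gamma'$ is a
rounding of $(\lambda,\gamma)$ then $q(\lambda,\gamma)$ is recovered from
$q(\lambda,\gamma')$ by changing the horizontal edge lengths $x'$ of the graph
$G'=G_r(\lambda,\gamma')$ to an integral vector $x\in H_{G'}$ with
$|x-x'/r|\leq C_0/r$. Since $\dim H_{G'}\leq h$, this leaves at most $Cr^{-h}$
possibilities for $\gamma$.

Let $Y$ be the $\Gamma$-invariant set of triples $(\lambda,\gamma,\gamma')$
where $\gamma'$ is a rounding of $(\lambda,\gamma)\in Z(s)$. It is a Borel
set. Indeed, there are countably many choices of $G,x,x'$ up to isotopy, and
for each of them $\lambda$ is a continuous function of the vertical edge
lengths. Apart from the requirement $\lambda\in\cF$, these lengths are subject
only to linear equations and inequalities, which define a $\sigma$-compact
set.

If $w$ is a cutoff on $\cP$ then both $w(\lambda,\gamma)$ and
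$w(\lambda,\gamma')$ are cutoffs on $Y$. Computing with the first and then
with the second gives
\[
\Phi_\mu(s)\leq(\mu\times\#\times\#)(Y/\Gamma)\leq Cr^{-h}\,\Phi_\mu((s+C)r).
\qedhere
\]
\end{proof}

To return from pairs to laminations, we record the weights of a multi-curve
as powers of Dehn twists.

\begin{lemma}\label{encode}
For $r>0$ we have $\Phi_\mu(r)\leq C\mu(B(Cr))$.
\end{lemma}

\begin{proof}
Let $\lambda\in\cF$, let $c=c_1+\dots+c_n$ be a multi-curve with all weights
one, and put $\rho=i(\lambda,c)$. The vertical cylinders of $q(\lambda,c)$
have width one and circumference at most $\rho$. So $G_\rho(\lambda,c)$
contains all vertical separatrices, and its horizontal edges have length one.
By Lemma \ref{rectangles}, the isotopy classes of these graphs form finitely
many $\Gamma$-orbits. By (\ref{length}) there is therefore a constant $C_1$
such that, after moving the pair $(\lambda,c)$ by an element of $\Gamma$,
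\begin{equation}\label{normal}
\ell(c)\leq C_1\quad\text{and}\quad \ell(\lambda)\leq C_1\,i(\lambda,c).
\end{equation}

Fix one of the finitely many such $c$ with $\ell(c)\leq C_1$. The twists about
its components generate a group $\mathbb Z^n$ which fixes each $c_j$. This
group acts properly on $\cF$ because $\cF\times\{c\}\subset\cP$, and freely
because it has no torsion. Among the $\lambda\in\cF$ which satisfy
(\ref{normal}), choose a Borel set $A_c$ containing exactly one point from
each $\mathbb Z^n$-orbit that occurs. For $\gamma\in\MZ$ with support $c$ put
\[
A(\gamma)=\{\lambda\in A_c\mid i(\lambda,\gamma)\leq r\}.
\]
As $c$ and $\gamma$ vary, the union of the sets $A(\gamma)\times\{\gamma\}$
meets every $\Gamma$-orbit in $Z(r)$. Hence
\[
\Phi_\mu(r)\leq\sum_c\sum_\gamma\mu(A(\gamma))
=\sum_c\sum_\gamma\mu(T_\gamma A(\gamma)).
\]
For fixed $c$ the sets $T_\gamma A(\gamma)$ are pairwise disjoint, since the
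$T_\gamma$ are distinct elements of $\mathbb Z^n$. They lie in $B(2C_1r)$,
since for $\lambda\in A(\gamma)$ the estimates (\ref{dehn}) and (\ref{normal})
give
\[
\ell(T_\gamma\lambda)\leq\ell(\lambda)+\ell(c)\,i(\lambda,\gamma)\leq 2C_1r.
\qedhere
\]
\end{proof}

The following proposition is all that we keep from this section. Its second
part is the finiteness of the Masur--Veech volume. Write
$\cP(R)=\{(\lambda,\eta)\in\cP\mid i(\lambda,\eta)<R\}$.

\begin{proposition}\label{growth}
\begin{enumerate}
\item If $\mu\neq0$ then $\liminf_{r\to0}r^{-h}\mu(B(r))>0$.
\item For every $R>0$ we have $(\nu\times\nu)(\cP(R)/\Gamma)<\infty$.
\end{enumerate}
\end{proposition}

\begin{proof}
If $\mu\neq0$ then $\Phi_\mu(s)>0$ for some $s$, and (1) follows from Lemmas
\ref{round} and \ref{encode}.

For (2) let $w$ be a continuous cutoff on $\cP$. Its restriction to $\cP(R)$,
extended by zero, is lower semicontinuous on $\ML\times\ML$. Moreover
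$w(\lambda,\gamma/L)$ is a cutoff on $Z(RL)$. So (\ref{thurston}) and Fatou's
lemma yield
\[
\int_{\cP(R)}w\,d(\nu\times\nu)\leq\liminf_{L\to\infty}L^{-h}\Phi_\nu(RL).
\]
The right hand side is finite by Lemma \ref{encode} and the homogeneity of
$\nu$.
\end{proof}

\section{Comparison with the Lebesgue measure}

We now transport the mass near zero to any prescribed set of positive
Lebesgue measure. The property needed for this does not require invariance.

\begin{definition}
A Radon measure $\mu$ on $\ML$ is \emph{heavy} if for any finitely many
compact sets $V_j\subset\ML$ with non-empty interior there are a number $b>0$
and a sequence of numbers $r\to0$ such that
\begin{equation}\label{heavy}
\mu(r\varphi V_j)\geq b\,\nu(r\varphi V_j)
\quad\text{for all $j$ and all }\varphi\in\Gamma .
\end{equation}
\end{definition}

\begin{lemma}\label{isheavy}
A $\Gamma$-invariant Radon measure $\mu$ with
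$\limsup_{r\to0}r^{-h}\mu(B(r))>0$ is heavy.
\end{lemma}

\begin{proof}
Let $\Sigma=\{1/2\leq\ell\leq1\}$. Since
$B(r)=\bigcup_{k\geq0}2^{-k}r\Sigma$, we have
$\limsup_{r\to0}r^{-h}\mu(r\Sigma)>0$. By Lemma \ref{twist} and compactness
there are $t,N>0$ such that for each $j$ the set $t\Sigma$ is covered by $N$
translates of $V_j$. Then $\mu(r\varphi V_j)\geq\mu(rt\Sigma)/N$, while
$\nu(r\varphi V_j)=r^h\nu(V_j)$.
\end{proof}

\begin{proposition}\label{compare}
Let $\mu$ be heavy, let $E\subset\ML$ be compact with $\nu(E)>0$, and let
$s>1$. Then $\mu([1/s,s]\cdot E)>0$.
\end{proposition}

\begin{proof}
By shrinking $E$ we may assume that it consists of uniquely ergodic filling
laminations. Let $W$ be a compact neighborhood of some point of $\MZ$, so
small that $X=E\times W$ is contained in $\cP$. Choose $R$ with
$X\subset\cP(R)$. The maps $a_r(\lambda,\eta)=(r\lambda,\eta/r)$ commute with
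$\Gamma$ and preserve both $i$ and $\sigma=\nu\times\nu$.

Let $N_0$ be the number of $\varphi\in\Gamma$ with
$\varphi X\cap X\neq\emptyset$. For every $r$, the translates of $a_r^{-1}X$
cover each point at most $N_0$ times. So for compact $K\subset\cP$, formula
(\ref{unfold}) gives
\[
\sigma(a_r^{-1}X-\Gamma K)\leq N_0\,\sigma((\cP(R)-\Gamma K)/\Gamma).
\]
By Proposition \ref{growth}(2) we can fix $K$ such that the right hand side
is at most $\sigma(X)/2$. Then
\begin{equation}\label{half}
\sigma(X\cap a_r\Gamma K)\geq\sigma(X)/2\quad\text{for all }r>0.
\end{equation}

Cover $K$ by finitely many compact boxes $V_j\times W_j\subset\cP$ with
non-empty interior, on each of which $\max i\leq s\min i$. Take $b$ and $r$ as
in (\ref{heavy}). Let $\mathcal Q_r$ be the family of those boxes
\[
a_r\varphi(V_j\times W_j)=r\varphi V_j\times r^{-1}\varphi W_j
\qquad(\varphi\in\Gamma)
\]
which meet $X$, and let $U_r$ be the union of their first factors. By proper
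discontinuity, these boxes cover each point at most $N$ times, with $N$
independent of $r$. Using (\ref{heavy}) and then (\ref{half}), we get
\begin{align*}
N\mu(U_r)\nu(W)&\geq\sum_{Q\in\mathcal Q_r}(\mu\times\nu)(Q\cap(\ML\times W))\\
&\geq b\sum_{Q\in\mathcal Q_r}\sigma(Q\cap(\ML\times W))\geq b\,\sigma(X)/2 .
\end{align*}
Thus $\mu(U_r)$ stays bounded away from zero along a sequence $r\to0$.

It remains to locate $U_r$. Let $M$ be the maximum of $i$ on the sets
$V_j\times V_j$. If $\xi\in U_r$ then there is $(\lambda,\eta)\in X$ such that
$(\xi,\eta)$ and $(\lambda,\eta)$ lie in one box of $\mathcal Q_r$. Therefore
\begin{equation}\label{close}
i(\xi,\lambda)\leq Mr^2,\qquad
1/s\leq i(\xi,\eta)/i(\lambda,\eta)\leq s .
\end{equation}
Let $D_r\supset U_r$ be the set of all $\xi$ which satisfy (\ref{close}) for
some $(\lambda,\eta)\in X$. Since $X$ is a compact subset of $\cP$, both
$i(\lambda,\eta)$ and $(i(\xi,\lambda)+i(\xi,\eta))/\ell(\xi)$ lie between
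positive constants for $(\lambda,\eta)\in X$ and $\xi\in\ML$. So the sets
$D_r$ are compact. They decrease to $D_0$ as $r\to0$, whence $\mu(D_0)>0$. For
$r=0$, condition (\ref{close}) and unique ergodicity force $\xi=t\lambda$ with
$1/s\leq t\leq s$. So $D_0\subset[1/s,s]\cdot E$.
\end{proof}

\section{Invariant measures on $\ML$}

In this section we prove the theorem. We begin with the filling laminations,
where no ergodicity assumption is needed.

\begin{proposition}\label{filling}
The measure $\nu$ is ergodic under $\Gamma$. Every $\Gamma$-invariant Radon
measure $\mu$ on $\ML$ which gives full mass to $\cF$ is a multiple of $\nu$.
\end{proposition}

\begin{proof}
For a $\Gamma$-invariant Borel set $A$ and $\epsilon>0$ put
\[
f(\lambda)=f_{A,\epsilon}(\lambda)
=\frac1\epsilon\int_0^\epsilon 1_A(e^t\lambda)\,dt .
\]
This function is invariant, and
$|f(e^t\lambda)-f(\lambda)|\leq|t|/\epsilon$. We claim that it is constant
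$(\mu+\nu)$-almost everywhere. Otherwise $f$ has an essential value $a$ for
$\nu$ and an essential value $a'\neq a$ for $\mu+\nu$. Let
$\delta=|a-a'|/3$. The restriction of $\mu+\nu$ to $\{|f-a'|<\delta\}$ is
nonzero and invariant, so it is heavy by Proposition \ref{growth}(1) and Lemma
\ref{isheavy}. Choose a compact set $E\subset\{|f-a|<\delta\}$ with
$\nu(E)>0$. For $s=e^{\epsilon\delta}$ the set $[1/s,s]\cdot E$ misses
$\{|f-a'|<\delta\}$. This contradicts Proposition \ref{compare} and proves the
claim.

By Lebesgue's differentiation theorem along rays, $f_{A,\epsilon}\to1_A$
$\nu$-almost everywhere as $\epsilon\to0$. So $1_A$ is constant $\nu$-almost
everywhere, and $\nu$ is ergodic.

Next consider the invariant Radon measures
\[
\mu_\epsilon(A)=\frac1\epsilon\int_0^\epsilon\mu(e^{-t}A)\,dt .
\]
If $A$ is invariant and $\nu(A)=0$, then $f_{A,\epsilon}$ vanishes
$\nu$-almost everywhere. By the claim,
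$\mu_\epsilon(A)=\int f_{A,\epsilon}\,d\mu=0$. Every $\nu$-null set lies in an
invariant one, so $\mu_\epsilon$ is absolutely continuous with respect to
$\nu$. By ergodicity it is a multiple of $\nu$, and so is the vague limit
$\mu=\lim_{\epsilon\to0}\mu_\epsilon$.
\end{proof}

\begin{lemma}\label{nonwandering}
The measure $\nu$ is non-wandering.
\end{lemma}

\begin{proof}
Suppose that $A_1,A_2,\dots$ is a partition as in the definition of wandering.
We work modulo null sets. The set of $\lambda$ for which $\lambda$ and
$t\lambda$ lie in the same piece is invariant. For $t$ near $1$ it has
positive measure, and hence full measure. So $tA_k=A_k$ for all $t>0$, and by
Fubini's theorem we may take each $A_k$ to be a union of rays.

No non-empty open set $V$ lies in a single piece. For otherwise so does each
of the open sets $r\varphi V$ with $r>0$ and $\varphi\in\Gamma$. By Lemma
\ref{twist} they cover the connected space $\ML$, and there would be only one
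piece.

Let $\mu$ be the restriction of $\nu$ to $\ML-A_1$. For a compact set $V$ with
non-empty interior, and for all $r$ and $\varphi$, we now have
\[
r^{-h}\mu(r\varphi V)=\nu(V-\varphi^{-1}A_1)
\geq\nu(V)-\max_k\nu(V\cap A_k)>0 .
\]
So $\mu$ is heavy. This contradicts Proposition \ref{compare} for a compact
set $E\subset A_1$ of positive measure.
\end{proof}

Together with Lemma \ref{nonwandering}, the next statement gives both parts
of the theorem from the introduction.

\begin{theorem}
Let $\mu\neq0$ be an ergodic $\MCG$-invariant Radon measure on $\ML$ which is
not a multiple of $\nu$. Then $\mu$ is wandering, and it is a rational measure
or a standard subsurface measure.
\end{theorem}

\begin{proof}
Each $\lambda\in\ML$ decomposes uniquely as $c+\lambda_1+\dots+\lambda_n$,
where $c$ is a possibly empty weighted multi-curve and the $\lambda_j$ are the
minimal components which are not closed curves. Each $\lambda_j$ fills a
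connected subsurface $S_j$ with geodesic boundary, and the interiors of the
$S_j$ are disjoint from each other and from $c$. Call
$\tau=(c,\{S_1,\dots,S_n\})$ the \emph{type} of $\lambda$. It is an
equivariant Borel function of $\lambda$. Let $X_\tau$ be the set of
laminations of type $\tau$.

The list of weights of $c$, ordered by size, is invariant and hence constant
almost everywhere. Only countably many types have a given list of weights. By
ergodicity, $\mu$ is therefore carried by the disjoint sets $X_{\varphi\tau}$,
where $\varphi\tau$ runs through the $\MCG$-orbit of one type $\tau$. By
Proposition \ref{filling}, $\tau\neq(\emptyset,\{S\})$. So the components of
$c$ and the boundary curves of the $S_j$ form a non-empty finite set of
essential curves. It follows that the orbit of $\tau$ is infinite and that
$\mu$ is wandering. If $n=0$ then $\mu$ is rational.

Let $n\geq1$. Pull the restriction of $\mu$ to $X_\tau$ back by the map
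(\ref{sum}). We obtain a nonzero Radon measure $\mu_0$ on $\prod_j\ML(S_j)$
which is carried by the tuples of filling laminations. It is invariant under
each group $\Gamma(S_j)$, since the elements of this group are induced by
diffeomorphisms of $S$ supported in the interior of $S_j$. Apply Proposition
\ref{filling} to $S_j$. It shows that for relatively compact Borel sets
$A_1,\dots,A_n$, the number $\mu_0(A_1\times\dots\times A_n)$ is proportional
to $\nu_j(A_j)$ when the other factors are fixed. As this holds for each $j$,
$\mu_0$ is a multiple of $\nu_1\times\dots\times\nu_n$. By invariance, $\mu$
is a standard subsurface measure.
\end{proof}

\noindent{\bf Remark:} We also recover the result of \cite{LM08} that a
standard subsurface measure $\mu$ is Radon if and only if $c$ contains all
boundary curves of the $S_j$.

If $c$ contains them, then the $S_j$ are components of $S-c$. Only finitely
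many translates of $c$ lie in $B(R)$, so only finitely many translates of the
product measure charge $B(R)$. Each of them gives it finite mass.

Conversely, suppose that a boundary curve of $S_1$ is not in $c$. Let $S'$ be
the component of $S-c$ containing this curve, and let $S_1,\dots,S_p$ be the
subsurfaces whose interiors lie in $S'$. Let $\mu'$ be the sum of the distinct
$\Gamma(S')$-translates of $\nu_1\times\dots\times\nu_p$ in $\ML(S')$. If
$\mu$ is Radon then so is $\mu'$. It is homogeneous of degree
$\sum_{j\leq p}\dim\ML(S_j)$, and counting pants curves shows that this is
less than $\dim\ML(S')$. So $\mu'$ is heavy by Lemma \ref{isheavy}. By
Proposition \ref{compare} it charges the laminations which fill $S'$, which is
absurd.

\end{document}
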